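# Neutral Heavy Lepton Oscillations and Electroweak Baryogenesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reconsider electroweak baryogenesis in the extension of the Standard Model with neutral heavy leptons, a singlet scalar and conserved lepton number. Earlier calculations used the CP asymmetry of the reflection on the bubble wall. That effect needs three heavy leptons, different wall profiles for the two scalars, and a sizeable mixing $\theta$. We show that a much larger asymmetry comes from the CP-even part of the reflected flux of right-handed neutrinos, which oscillate through their thermal masses ahead of the wall. We compute the baryon number analytically in the relaxation time approximation. It is of fourth order in $\theta$ instead of sixth, two heavy leptons suffice, and it has a lower bound that does not depend on the wall profile. For masses of 150 and 200 GeV, the observed asymmetry is reached at ${\rm Tr}\,\theta\theta^\dagger\simeq 8\times10^{-5}$ for a singlet vev of 1 TeV, and at $3\times10^{-7}$ for 10 TeV. The experimental limit is a few times $10^{-3}$. As in the earlier calculations, the first-order transition is assumed.

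## 1 Introduction

The measured baryon to entropy ratio of the Universe is $B/s\simeq8.7\times10^{-11}$ [1]. Sakharov's conditions for producing it can be met in a first-order electroweak transition [2]. The bubble walls disturb the plasma, sphalerons ahead of them turn CP-odd densities into baryon number, and that number is frozen inside the bubbles. The Standard Model (SM) has neither such a transition nor enough CP violation.

Hernández and Rius [3] proposed to supply both with a singlet scalar and neutral heavy leptons (NHL) of Dirac type. They computed the CP asymmetry in the flux of left-handed neutrinos leaving the wall. It is of sixth order in the mixing $\theta$ and gives $B/s\lesssim10^{-13}$. They noted that a ratio of scalar vevs different from the present one might improve this.

Fernández-Martínez, López-Pavón, Ota and Rosauro-Alcaraz [4] went further. They chose wall profiles that enhance the mixing inside the wall, took a singlet vev of 2–10 TeV, and included flavour-dependent washout. Working up to the bound ${\rm Tr}\,\theta\theta^\dagger\le0.007$, they found that the observed asymmetry can be reached if the mixing is sizeable. The scalar sector was then studied in [5], where the bound used is 0.0048; see [6] for a more recent fit. In both [3] and [4] the effect vanishes if only two NHL mix, or if the two scalars have the same profile.

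These calculations keep only the CP-odd part of the reflected flux. The CP-even part is far larger, since it is not suppressed by the mixing at all. It contains right-handed neutrinos, which have no gauge interactions and travel thousands of wall widths into the unbroken phase. In this paper we follow them, and find that they give the dominant contribution to the baryon asymmetry in the region we study. No field or coupling is added to the model.

We use three known ideas:

- Oscillating singlet neutrinos out of equilibrium produce lepton flavour asymmetries [7,8]. The splitting that drives the oscillation can be a thermal mass induced by a singlet scalar [9].
- Particles reflected by a wall can generate an asymmetry when they later annihilate [10].
- Flavour asymmetries affect the baryon number when some charged lepton Yukawa couplings are out of equilibrium [11].

What is new is that these effects operate together in the model of [3], and the calculation of the resulting asymmetry.

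Section 2 defines the model and our assumptions, and section 3 gives the power counting. In section 4 we compute the reflected flux and the flavour asymmetry it leaves behind. Section 5 follows this asymmetry into the charged leptons. We obtain the baryon number in section 6 and conclude in section 7.

## 2 The Model

The SM is extended by $n$ pairs of singlet leptons $\nu_R^i,s_L^i$ and a complex singlet scalar $\sigma$. The Yukawa couplings of the neutral leptons are [3]

$$-{\cal L}_Y=\bar\Psi_L\,Y\,\tilde H\,\nu_R+\bar s_L\,F\,\sigma\,\nu_R+{\rm h.c.}\tag{1}$$

We work in the basis where $F={\rm diag}(f_i)$ and the charged lepton Yukawa matrix are diagonal and positive. With $\langle H^0\rangle=v=174$ GeV and $\langle\sigma\rangle=u$, the NHL masses and mixings are, to lowest order,

$$M_i=f_iu,\qquad \theta_{\alpha i}=Y_{\alpha i}\,v/M_i ,\qquad \alpha=e,\mu,\tau .\tag{2}$$

The matrix $\theta$ is called $K_H$ in [3]. We write $K=Y^\dagger Y$.

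We make the following assumptions.

a) There is one strongly first-order transition, at $T\simeq100$ GeV, from the phase $\langle H\rangle=\langle\sigma\rangle=0$. Sphalerons are inactive inside the bubbles.

b) The wall is planar and moves steadily with a small velocity $v_w$. The fluxes incident on it are thermal.

c) The singlet vev inside the bubble has its present value, so we do not use the enhancement suggested in [3].

d) Ahead of the wall, the SM rates have their usual symmetric-phase values, and $\sigma$ is in thermal equilibrium with a mass $m_\sigma\lesssim T/2$. Collisions of the $\nu_R$ are treated in the relaxation time approximation.

Assumptions a)–c) are the setting of [4] and, apart from the overall size of the vevs, of [3]. Equilibrium of the scalar is also assumed in [12]. We examine both this and the relaxation time approximation in appendix A.

## 3 Order of Magnitude Estimates

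If the charged lepton Yukawa couplings are neglected, the first CP-odd invariant is proportional to

$$J_{123}={\rm Im}\,[(\theta^\dagger\theta)_{12}(\theta^\dagger\theta)_{23}(\theta^\dagger\theta)_{31}],\tag{3}$$

and the result of [3] is $B/s\sim10^{-6}J_{123}$. Once the lepton flavours can be distinguished, there are also invariants of fourth order,

$$I^\alpha_{ij}={\rm Im}\,[Y_{\alpha i}K_{ij}Y^*_{\alpha j}]=-I^\alpha_{ji},\qquad \sum_\alpha I^\alpha_{ij}={\rm Im}\,|K_{ij}|^2=0 .\tag{4}$$

In the reflection problem they come with a factor $(m_\tau/T)^2$ and loop factors, and they were found to be negligible [3].

That counting holds when CP is violated during the short time a particle spends in the wall. A reflected $\nu_R^i$ has much more time. It survives over a distance $\ell_i\sim1/(\gamma_iT)$, where $\gamma_i\sim2\times10^{-3}f_i^2$ describes its interactions with $\sigma$. This has three consequences.

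First, the neutrino turns into a doublet lepton with probability $\sim\gamma_0K_{ii}/\gamma_i$, where $\gamma_0\simeq0.026$ is defined below.

Second, its flavour oscillates many times, because the thermal masses squared differ by $(f_i^2-f_j^2)T^2/8$. The CP asymmetry of the conversion is of the order of the Yukawa damping rate divided by the oscillation frequency. Using $Y/f=\theta u/v$, the flavour asymmetry per reflected particle is

$$\epsilon\sim\frac{32\gamma_0^2\,I}{\gamma_i\,(f_j^2-f_i^2)}\sim10\,\theta^4\left(\frac uv\right)^4 .\tag{5}$$

The small couplings $f_i$ appear in the denominator. This resembles the enhancement proposed for quarks in [13], which is destroyed by their large damping rate [14]. For the $\nu_R$, damping is slower than oscillation.

Third, the asymmetry waits a time $\ell_i/v_w\gtrsim10^5/T$ for the wall to arrive. This is comparable to, or longer than, the time scales of the sphalerons and of the $\tau$ Yukawa coupling. Little or no suppression by $m_\tau$ remains.

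## 4 CP Asymmetry in the Neutral Sector

We work in the rest frame of the wall, with the unbroken phase at $z<0$. To first order in $v_w$ the equilibrium occupation number is $n_F(E-v_wp_z)$, where $n_F(E)=1/(e^{E/T}+1)$.

Consider the $\nu_R$ leaving the wall with energy $k$ and $p_z=-p<0$. Scattering on the wall conserves the energy and the transverse momentum. In the frame where the latter vanishes, it also conserves the spin along $z$. The outgoing $\nu_R$ therefore come from two sources:

- left-handed states reflected with amplitude matrix $R$, all with occupation $n_F(k-v_wp)$;
- NHL transmitted from the broken phase with amplitude matrix $t$ and occupation $n_F(k+v_wp_i)$, where $p_i=\sqrt{p^2-M_i^2}$.

Unitarity gives $RR^\dagger+tt^\dagger=1$. Subtracting the equilibrium value $n_F(k+v_wp)$, the density matrix of the outgoing $\nu_R$ has the excess

$$\delta\rho(0)=-v_w\,n_F'(k)\left[\,2p-t\;{\rm diag}(p+p_i)\;t^\dagger\right].\tag{6}$$

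At zeroth order in $Y$ the mass matrix is diagonal everywhere in the wall, and so is $t$. Then $\delta\rho_{ii}(0)=d_i$, with

$$d_i=-v_wn_F'(k)\,\delta_i(p),\qquad \delta_i=2p-|t_i|^2(p+p_i).\tag{7}$$

This is the same for particles and antiparticles. Since $|t_i|\le1$, and $t_i=0$ for $p<M_i$, every wall profile satisfies

$$\delta_i(p)=2p\quad(p<M_i),\qquad \delta_i(p)\ge p-p_i\ge\frac{M_i^2}{2p}\quad(p>M_i).\tag{8}$$

We use $d^3k=2\pi k\,dk\,dp$ and integrate over $k>p$ with the velocity $p/k$. The excess flux is

$$dj_i=\frac{v_w}{4\pi^2}\,p\,n_F(p)\,\delta_i(p)\,dp .\tag{9}$$

At a distance $x=-z$ from the wall, the excess obeys the kinetic equation for relativistic singlet neutrinos [7,8,15],

$$\frac pk\,\partial_x\delta\rho=-i[{\cal H},\delta\rho]-\tfrac12\{\Gamma,\delta\rho\},\tag{10}$$

$${\cal H}=\frac{T^2}{16k}\,(F^2+2K),\qquad \Gamma=\frac{T^2}{k}\,\big[\,{\rm diag}(\gamma_i)+\gamma_0K\,\big].\tag{11}$$

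The antiparticle excess $\delta\bar\rho$ obeys the same equation with $Y\to Y^*$.

The Hamiltonian contains the thermal masses. A Yukawa coupling $y$ to one complex scalar gives $m^2=|y|^2T^2/8$, and the doublet counts twice. For the damping we take the $1/k$ dependence of [15]. We normalize it to the thermally averaged rate $0.012\,KT$ [16], which with $\langle T/k\rangle=0.456$ gives $\gamma_0=0.026$. The singlet interactions give (appendix A)

$$\gamma_i\simeq f_i^2\left(0.008\,\frac{m_\sigma^2}{T^2}+0.01\,f_i^2\right).\tag{12}$$

Doublet lepton number of flavour $\alpha$ is produced at the rate per unit volume [8,15]

$$S_\alpha(x)=\int\frac{d^3k}{(2\pi)^3}\,\frac{\gamma_0T^2}{k}\left[Y\delta\rho\,Y^\dagger-Y^*\delta\bar\rho\,Y^T\right]_{\alpha\alpha}.\tag{13}$$

Washout of this number is of higher order in $Y$. We check its size in section 6.

We solve (10) in powers of $Y$, using the variable $\xi=xT^2/p$. At zeroth order $\delta\rho_{ii}=d_ie^{-\gamma_i\xi}$. At second order, for $i\ne j$,

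$$\Big(\partial_\xi+i\Omega_{ij}+\frac{\gamma_i+\gamma_j}2\Big)\delta\rho_{ij}=-K_{ij}\Big[\Big(\frac{\gamma_0}2-\frac i8\Big)\delta\rho_{ii}+\Big(\frac{\gamma_0}2+\frac i8\Big)\delta\rho_{jj}\Big],\tag{14}$$

where $\Omega_{ij}=(f_i^2-f_j^2)/16$. The solution is

$$\delta\rho_{ij}=K_{ij}\left[c_{ij}\,d_ie^{-\gamma_i\xi}+c_{ji}^*\,d_je^{-\gamma_j\xi}\right]+h_{ij}\,e^{-[i\Omega_{ij}+(\gamma_i+\gamma_j)/2]\xi},\tag{15}$$

with

$$c_{ij}=-\frac{\gamma_0/2-i/8}{i\Omega_{ij}-(\gamma_i-\gamma_j)/2},\qquad h_{ij}=\delta\rho_{ij}(0)-K_{ij}(c_{ij}d_i+c^*_{ji}d_j).\tag{16}$$

For $m_\sigma\le T/2$ and $f_i\le0.2$, eq. (12) gives $(\gamma_i-\gamma_j)^2/(4\Omega_{ij}^2)<10^{-3}$. To this accuracy

$${\rm Im}\,c_{ij}=\frac{8\gamma_0\,\zeta_{ij}}{f_i^2-f_j^2},\qquad \zeta_{ij}=1-\frac{2(\gamma_i-\gamma_j)}{\gamma_0(f_i^2-f_j^2)} .\tag{17}$$

The first term of (15) decays slowly, and its integral over $\xi$ gives a factor $1/\gamma_i$. The last term oscillates, and its integral gives only $1/\Omega_{ij}$. Its relative contribution to the asymmetry is of order $\gamma_i/(\gamma_0|f_i^2-f_j^2|)$. We take the NHL to be non-degenerate, so that this is small, and drop it.

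Any coherence $\delta\rho_{ij}(0)$ created inside the wall enters only through the oscillating term. For a wall of width $L$ we estimate its relative effect as $(\gamma_i/\gamma_0)\,(v^2L/2p+v^2/|M_i^2-M_j^2|)$. In our examples this is at most a few per cent for $L\sim10/T$. The asymmetry therefore does not rely on a difference between the two scalar profiles.

Now insert the slow part of (15) in (13). The matrix $Z_{ij}=Y_{\alpha i}K_{ij}Y^*_{\alpha j}$ is Hermitian, so the off-diagonal particle contribution is

$$\sum_{i\ne j}2\,{\rm Re}(Z_{ij}c_{ij})\,d_ie^{-\gamma_i\xi}.$$

For antiparticles $Z\to Z^*$, and the difference is $-4\sum_{i\ne j}I^\alpha_{ij}\,{\rm Im}\,c_{ij}\,d_ie^{-\gamma_i\xi}$. The diagonal elements cancel between particles and antiparticles at this order. After integrating over $k$ we obtain

$$S_\alpha(x)=\sum_i\epsilon_{i\alpha}\int dj_i\,\frac{e^{-x/\ell_i}}{\ell_i},\qquad \ell_i=\frac{p}{\gamma_iT^2},\tag{18}$$

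$$\epsilon_{i\alpha}=\frac{32\gamma_0^2}{\gamma_i}\sum_{j\ne i}\frac{\zeta_{ij}\,I^\alpha_{ij}}{f_j^2-f_i^2}.\tag{19}$$

This confirms the estimate (5).

Each term in the sum (19) is symmetric under $i\leftrightarrow j$. The two members of a pair thus contribute with the same sign, and there is no GIM cancellation between them. In particular the asymmetry survives for $M_i\gg T$, where all the NHL are totally reflected.

## 5 CP Asymmetry in the Charged Sector

The SM interactions conserve $a_\alpha=L_\alpha-B/3$, where $L_\alpha$ counts doublets and charged singlets of flavour $\alpha$. Hence $\dot a_\alpha=S_\alpha$, and (4) implies $\sum_\alpha a_\alpha=0$. No $B-L$ is produced in the SM sector at this order.

A baryon number arises nevertheless. The $\tau$ Yukawa coupling moves part of $a_\tau$ into $\tau_R$, on which the sphalerons do not act, while the opposite charge stays in the $e$ and $\mu$ doublets. The electron and muon Yukawa couplings are too slow to matter for times below about $10^8/T$.

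The lengths $\ell_i$ exceed the diffusion lengths of the SM particles, so we can follow one element of the plasma as the wall approaches. We measure densities in units of $T^2/6$, so that the density of a Weyl fermion equals its chemical potential. Let $r$ be the $\tau_R$ density. The doublet chemical potentials satisfy

$$\sum_\alpha\mu_\alpha=\frac{B-r}2,\qquad \mu_\tau=\frac12\Big(a_\tau+\frac B3-r\Big).\tag{20}$$

We take the strong sphalerons and the top and bottom Yukawa couplings to be in equilibrium. Then $\mu_{t}=\mu_{q_3}+\mu_H$ and $\mu_b=\mu_{q_3}-\mu_H$, and the other right-handed quarks have the potentials of their doublets. It follows that $B=4\sum\mu_q$. Hypercharge neutrality reads

$$\Big(\frac B2+3\mu_H\Big)-\frac{B+r}2+2\mu_H=0,\qquad\text{so that}\qquad\mu_H=\frac r{10}.\tag{21}$$

The three terms are due to quarks, leptons and the Higgs doublet. Including the charm and strange Yukawa couplings would change the result below by less than 3%.

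The two slow processes obey

$$\dot r=\Gamma_\tau(\mu_\tau-\mu_H-r)=\Gamma_\tau\Big(\frac{a_\tau}2+\frac B6-\frac85\,r\Big),\tag{22}$$

$$\dot B=-2\Gamma_B\Big(3\sum\mu_q+\sum_\alpha\mu_\alpha\Big)=\Gamma_B\Big(r-\frac52B\Big).\tag{23}$$

The rate of [17], applied to the $\tau$ Yukawa coupling $h_\tau$, gives $\Gamma_\tau\simeq10^{-2}h_\tau^2T\simeq1.0\times10^{-6}\,T$. The Chern–Simons diffusion rate $\Gamma_{\rm diff}\simeq8.0\times10^{-7}\,T^4$ [18] gives $\Gamma_B=9\Gamma_{\rm diff}/(2T^3)\simeq3.6\times10^{-6}\,T$.

Let the element reach the wall at $t=0$, so that $x=-v_wt$. Each component of the source (18) grows as $e^{\omega t}$, with $\omega=v_w/\ell_i$. The solution that vanishes far from the wall has the same time dependence. Equations (22) and (23) then become algebraic and give

$$B=b(\omega)\,a_\tau,\qquad b(\omega)=\frac{\Gamma_B\Gamma_\tau/2}{\left(\omega+\frac52\Gamma_B\right)\left(\omega+\frac85\Gamma_\tau\right)-\frac16\Gamma_B\Gamma_\tau}.\tag{24}$$

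With $\omega$ in units of $10^{-6}\,T$, this is $b=1.8/(\omega^2+10.6\,\omega+13.8)$. Both roots of the denominator are real and negative. Hence $b$ is positive, decreasing and convex for $\omega\ge0$.

For a long flight $b\to3/23$, whatever the values of the two rates. By contrast, when all the Yukawa couplings are in equilibrium, a $\tau$ asymmetry with $B-L=0$ is converted with an efficiency of only about $3\times10^{-6}$ [19].

## 6 Baryon Asymmetry

At the wall, each component of (18) has accumulated $a_\tau=\epsilon_{i\tau}\,dj_i/v_w$. The baryon number is frozen from then on. Combining (9), (19) and (24) gives our main result,

$$\boxed{\;\frac Bs=\frac{8\gamma_0^2}{\pi^2s}\sum_{i\ne j}\frac{\zeta_{ij}\,I^\tau_{ij}}{\gamma_i\,(f_j^2-f_i^2)}\int_0^\infty dp\;p\,n_F(p)\,\delta_i(p)\;b\!\left(\frac{v_w\gamma_iT^2}{p}\right)}\tag{25}$$

where $s=2\pi^2g_*T^3/45$. It holds for any number of NHL.

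We now take two NHL, or equivalently three of which one has negligible mixing. In this case $J_{123}=0$ and the sources of [3,4] vanish. Let $M_2>M_1$ and define

$${\cal J}={\rm Im}\,[\theta_{\tau1}(\theta^\dagger\theta)_{12}\theta^*_{\tau2}],\qquad I^\tau_{12}=\frac{M_1^2M_2^2}{v^4}\,{\cal J}.\tag{26}$$

The two terms in (25) have the same sign and positive integrands. Replacing $\delta_i$ by its lower bound (8) can therefore only decrease $|B|$. Since $b$ is convex, Jensen's inequality then allows us to replace its argument by the average. This gives

$$\frac{|B|}s\ \ge\ \frac{8\gamma_0^2T^3}{\pi^2s}\;\frac{\zeta_{12}\,M_1^2M_2^2\,u^2}{v^4\,(M_2^2-M_1^2)}\;|{\cal J}|\sum_{i=1}^2\frac{A_i}{\gamma_i}\,b(\omega_i),\qquad \omega_i=v_w\gamma_iT\,\frac{C_i}{A_i}.\tag{27}$$

The numbers $A_i$ and $C_i$ depend only on $M_i/T$ and are given in appendix B. Within the approximations leading to (25), this bound holds for every wall profile.

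For large $u$ we can set $b=3/23$ and drop the $f_i^4$ term in (12). With $g_*=116$ the bound becomes

$$\frac{|B|}s\gtrsim1.8\times10^{-4}\;\zeta_{12}\,\frac{T^2}{m_\sigma^2}\left(\frac uv\right)^4\frac{A_1M_2^2+A_2M_1^2}{M_2^2-M_1^2}\;|{\cal J}| .\tag{28}$$

The wall velocity, the sphaleron rate and the $\tau$ mass have all dropped out.

As an example we take $T=100$ GeV, $m_\sigma=50$ GeV, $v_w=0.1$, $M_1=150$ GeV and $M_2=200$ GeV, with the mixings

$$\theta_{e1}=\theta_{e2}=\theta_{\tau1}=\vartheta,\qquad\theta_{\tau2}=-i\vartheta,\qquad\theta_{\mu i}=0 .\tag{29}$$

Then ${\cal J}=\vartheta^4=({\rm Tr}\,\theta\theta^\dagger/4)^2$, the sign of $B$ is positive, and there are no $\mu$–$e$ transitions. Substitution in (27) gives the following values. The last column is the mixing at which the bound equals the observed asymmetry.

| $u$ (TeV) | $\gamma_1$ | $\gamma_2$ | $\zeta_{12}$ | $b(\omega_1)$ | $b(\omega_2)$ | $(B/s)/{\cal J}$ | ${\rm Tr}\,\theta\theta^\dagger$ |
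|---|---|---|---|---|---|---|---|
| 1 | $5.0\times10^{-5}$ | $9.6\times10^{-5}$ | 0.80 | 0.022 | 0.012 | 0.24 | $7.6\times10^{-5}$ |
| 2 | $1.2\times10^{-5}$ | $2.1\times10^{-5}$ | 0.83 | 0.069 | 0.054 | 16 | $9.3\times10^{-6}$ |
| 5 | $1.8\times10^{-6}$ | $3.2\times10^{-6}$ | 0.84 | 0.116 | 0.109 | $1.2\times10^{3}$ | $1.1\times10^{-6}$ |
| 10 | $4.5\times10^{-7}$ | $8.0\times10^{-7}$ | 0.85 | 0.126 | 0.125 | $2.1\times10^{4}$ | $2.6\times10^{-7}$ |

All these mixings are well inside the experimental limits [5,6]. Over the range $u=2$–$10$ TeV considered in [4], they lie below the value 0.007 used there by factors from 750 to $3\times10^4$.

To compare with [3], note that $|J_{123}|\le({\rm Tr}\,\theta\theta^\dagger/3)^3$. Even with three NHL, the estimate of [3] gives $B/s\lesssim2\times10^{-20}$ at the largest mixing in the table.

We can now check the terms we neglected.

- The expansion parameters in (10) are $\gamma_0K_{ii}/\gamma_i$ and $2|K_{ij}|/(f_2^2-f_1^2)$. Both are below 0.02.
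- The washout rate is $0.006\,(YY^\dagger)_{\alpha\alpha}T$ [16]. It is at most about 5% of $\omega_i$, and for (29) it is equal for the $e$ and $\tau$ flavours.
- For $\delta\rho_{12}(0)=0$, the oscillating term in (15) changes $\int S_\tau\,dx$ by the fraction $4(A_2-A_1)/[\gamma_0\zeta_{12}(f_2^2-f_1^2)\sum_iA_i/\gamma_i]$. This is positive and below 0.2.
- The largest SM diffusion constant is that of $\tau_R$, $D\simeq380/T$ [20]. The ratio $D/(v_w\ell_i)$ is about 0.3 at most in the first row, and below 0.07 in the others.

The main uncertainty is the form (11) of the collision term. We expect it to affect $B/s$ by a factor of a few, and the required mixing by the square root of that factor.

## 7 Conclusions

We have computed the baryon asymmetry produced by the CP-even flux of right-handed neutrinos that a bubble wall reflects in the model of [3]. These neutrinos leave lepton flavour asymmetries far ahead of the wall. The $\tau$ Yukawa coupling and the sphalerons convert a fraction of up to $3/23$ of the $\tau$ asymmetry into baryons.

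The result (25) is proportional to the fourth-order invariant that gives a negligible effect in the reflection problem. It needs no third NHL, no mass degeneracy, no difference between the scalar profiles and no change of the mixing with temperature. In our example the observed asymmetry is obtained for ${\rm Tr}\,\theta\theta^\dagger$ between $3\times10^{-7}$ and $8\times10^{-5}$. The conclusion of [4] that the mixing must be sizeable therefore does not hold once this source is included.

We have not constructed a scalar potential that gives the assumed transition. The quantities $T$, $u$, $m_\sigma$ and $v_w$ are inputs, and bubble nucleation is a strong constraint on such potentials [5]. For $u$ well below 1 TeV the flight of the $\nu_R$ becomes short, and diffusion and washout have to be added to our treatment.

We close with a comparison to related scenarios. In leptogenesis through oscillations [7–9], the singlets are out of equilibrium because they have not yet been produced, which requires very small couplings. Here they begin in equilibrium and the wall drives them out of it. In [10] the reflected particles generate the asymmetry in their annihilations, and in [12,21] CP is violated in the scattering on the wall and lepton number is broken by new interactions. Here lepton number is violated only by the sphalerons. The same source should be considered in any model in which singlet neutrinos gain mass at a first-order electroweak transition.

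## Appendix A.

The main singlet interaction of a $\nu_R^i$ is the inverse decay of $\sigma$ on an $\bar s_L^i$, with $|{\cal M}|^2=f_i^2m_\sigma^2$. Its rate is

$$\Gamma(k)=\frac{\lambda}{k^2}\int_{m_\sigma^2/4k}^\infty dq\,[\,n_F(q)+n_B(k+q)\,],\qquad\lambda=\frac{f_i^2m_\sigma^2}{16\pi},\tag{A.1}$$

where $n_B$ is the Bose distribution. This rate does not scale exactly as $1/k$, and the process also depletes the partner particle. We fix the coefficient in (12) by including both effects.

For $m_\sigma\ll T$ the process is collinear, so each direction evolves separately. At zeroth order in $Y$ the wall gives the same excess to $\nu_R^i$, $s_L^i$ and their antiparticles. We write it as $\delta\rho=n_F(1-n_F)\phi(k,t)$. We neglect $n_B$, whose relative contribution is 7% at $k=3T$. The linearized Boltzmann equation is then

$$k^2\,\partial_t\phi(k)=-\lambda\int_0^\infty dq\;n_F(q)\,[\phi(k)+\phi(q)] .\tag{A.2}$$

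Integrate over time, and let $\Phi=\int_0^\infty\phi\,dt$ and $\phi_0=\phi(k,0)$. Multiplying by $n_F(k)$ and integrating over $k$ determines $\int n_F\Phi\,dk$, and we find

$$\Phi(k)=\frac1{\lambda T\ln2}\left[k^2\phi_0(k)-\frac1{2T\ln2}\int_0^\infty dq\,q^2n_F\,\phi_0\right].\tag{A.3}$$

The asymmetry is proportional to $\int dk\,k^2\,(T^2/k)\int dt\,\delta\rho$. In the approximation (11) this equals $\gamma_i^{-1}\int dk\,k^2\delta\rho(0)$. Equating the two, and using $\int dk\,k\,n_F(1-n_F)=T^2\ln2$, gives

$$\gamma_i=\frac{\lambda\ln2}{T\,\bar k},\qquad \bar k=\frac{\int dk\,k^2\left[k\,n_F(1-n_F)-\frac T2\,n_F\right]\phi_0}{\int dk\,k^2\,n_F(1-n_F)\,\phi_0}.\tag{A.4}$$

The two limiting cases are:

- For $M_i\gg T$, $\phi_0\propto k$. Then $\bar k=3.68\,T$ and $\gamma_i=0.0037\,f_i^2m_\sigma^2/T^2$.
- For $M_i\ll T$, $\phi_0\propto1/k$. Then $\bar k=1.78\,T$ and $\gamma_i=0.0077\,f_i^2m_\sigma^2/T^2$.

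In (12) we use the larger coefficient, which gives the smaller asymmetry.

The $2\to2$ processes are dominated by soft $s_L$ exchange, in annihilation into two scalars and in scattering on a scalar. At squared centre-of-mass energy $\hat s$, each has the cross section $f_i^4\ln(\hat s/m_s^2)/(16\pi\hat s)$, with $m_s^2=f_i^2T^2/8$. To leading logarithm their total rate is

$$\Gamma(k)\simeq\frac{f_i^4}{32\pi k}\ln\frac{6kT}{m_s^2}\int\frac{d^3q}{(2\pi)^3}\frac{n_F+n_B}{q}=\frac{f_i^4T^2}{256\pi k}\ln\frac{6kT}{m_s^2}.\tag{A.5}$$

For $k=3T$ and $f_i=0.2$ the logarithm is about 8. This gives the second term of (12), which is subdominant in all our examples.

Finally, suppose that $\sigma$ is not kept in equilibrium by the SM plasma. Decays and inverse decays conserve the excess energy $E$ and the excess number $N=N_{\rm fermions}+2N_\sigma$. They then drive $\phi$ to $\alpha+\beta k$ for the fermions and to $2\alpha+\beta k$ for the scalar. With eight fermionic and two bosonic states, in units $T=1$ and dropping a common phase space factor,

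$$N=39.5\,\alpha+72.1\,\beta,\qquad E=72.1\,\alpha+233.8\,\beta .\tag{A.6}$$

The $1/k$ moment of the fermion excess, which drives the asymmetry, tends to

$$8\Big(\alpha\ln2+\frac{\pi^2}{6}\beta\Big)=0.086\,N+0.030\,E>0 .\tag{A.7}$$

The source thus keeps its sign and persists beyond $\ell_i$. This indicates that assuming $\sigma$ to be in equilibrium underestimates the asymmetry, although we have not solved the transport problem in that case.

## Appendix B.

Let $m=M_i/T$ and $n(y)=1/(e^y+1)$. With the lower bound (8) in place of $\delta_i$, the integrals $A_i=T^{-3}\int dp\,p\,n_F\delta_i$ and $C_i=T^{-2}\int dp\,n_F\delta_i$ are

$$A_i=2\int_0^mdy\,y^2\,n(y)+\frac{m^2}2\ln(1+e^{-m}),\tag{B.1}$$

$$C_i=2\int_0^mdy\,y\,n(y)+\frac{m^2}2\int_m^\infty\frac{dy}y\,n(y).\tag{B.2}$$

They follow from $\int_0^\infty y^2n\,dy=3\zeta(3)/2$ and $\int_0^\infty y\,n\,dy=\pi^2/12$, together with the series $n(y)=\sum_{l\ge1}(-1)^{l+1}e^{-ly}$ for $y>m$. For $m=1.5$ one finds $A=0.787$ and $C=0.717$. For $m=2$ one finds $A=1.264$ and $C=0.966$.
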